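\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\oc}{\overline{c}}
\newcommand{\uc}{\underline{c}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textbf{Slowdown, reversal and escape of an invading prey with an Allee effect in reaction-diffusion predator-prey systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a specialist predator slows down an invading prey in a reaction-diffusion system on $\R^N$, with no KPP condition on the prey and no restriction on the diffusion rates. Let $c_0$ and $c^*$ be the linear and the true invasion speeds of a monostable prey, and let $c^{**}\neq c^*$ be the speed of predators in a saturated prey. We prove that predation slows every invasion if and only if $c_0<c^*<c^{**}$. A bistable prey is also slowed by faster predators, and it is eradicated if its own speed is small enough. These results establish for the Cauchy problem the predictions of Owen and Lewis. For $c_0<c^{**}<c^*$, Ducrot, Giletti and Matano suspected that prey populations below a threshold are held back. We show that no such threshold exists, because all sufficiently small populations escape with speed $c^*$. On the other hand, in an explicit class of systems, populations of intermediate size are trapped and spread with speed $c_0$. The proofs use comparisons between the two species to reduce the system to scalar equations. Where the position of the front is unknown, the comparison is averaged against the density of a Lyapunov functional built from the traveling wave of the prey.
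\end{abstract}

\section{Introduction}

Natural enemies are often released in the hope of containing an invasive species, and field data show that they can affect its advance. For example, insect herbivores have slowed the recolonization of Mount St.\ Helens by lupins \cite{FB}. The outcome is believed to depend on whether the invader has an Allee effect, that is, a reduced per capita growth rate at low density \cite{FLNV}. Such effects have been documented for several invaders, among them the gypsy moth \cite{JLTB}.

Without its enemies, the invader is described by
\begin{equation}\label{scalar}
\p_t w-d\Delta w=f(w),\qquad x\in\R^N,\ t>0.
\end{equation}
If $f$ is monostable, localized populations spread with a speed $c^*\ge c_0:=2\sqrt{df'(0)}$ \cite{AW}. The invasion is called \emph{pulled} if $c^*=c_0$, as happens under the KPP condition $f(w)\le f'(0)w$. It is called \emph{pushed} if $c^*>c_0$, which requires a weak Allee effect. A strong Allee effect corresponds to a bistable $f$. Adding a specialist predator with density $v$ leads to
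\begin{equation}\label{sys}
\begin{cases}
\p_tu-d\Delta u=uF(u,v),&x\in\R^N,\ t>0,\\
\p_tv-\Delta v=vG(u,v),&x\in\R^N,\ t>0,
\end{cases}
\end{equation}
where $f(u)=uF(u,0)$. In a saturated prey, predators spread with speed $c^{**}:=2\sqrt{G(1,0)}$.

Owen and Lewis \cite{OL} studied such models by formal singular perturbation for a slowly diffusing prey and by simulations. They predicted that predators cannot slow a logistic prey, can slow a prey with a weak Allee effect, and can reverse the invasion of a prey with a strong one. Since \eqref{sys} has no comparison principle, rigorous work on the Allee effect has mostly concerned traveling waves \cite{Gardner}, bounded habitats \cite{WSW}, or generalist predators \cite{MCBS}.

Ducrot et al.\ \cite{DGM} determined the spreading speeds of \eqref{sys} for a KPP prey, which is never slowed. They observed that their results extend to a monostable prey when $c^{**}<c_0$. The pushed case with faster predators was left open. For $c_0<c^{**}<c^*$ they suspected \cite[Remark 2.4]{DGM} that a prey whose initial population is below a threshold may never reach its full speed. Ducrot and Jin \cite{DJ} later simplified the KPP theory by the pointwise comparisons
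\begin{equation}\label{pc}
v\le\sigma+M_\sigma u,\qquad 1-u\le\sigma+M_\sigma v,
\end{equation}
the second of which holds in the region already occupied by the prey. Jin \cite{Jin} applied this method to shifting habitats. Xu et al.\ \cite{XRW} used \eqref{pc} in a road-field model to bound the predators from below by a single-species system truncated to the range of the prey. In all these works the speed of the prey is known in advance. We are not aware of a general theorem showing that predators reduce it.

In this paper we answer both the question of \cite{OL} and that of \cite{DGM}. We start from the scheme of \cite{XRW}. The new difficulty is that the range of the prey now depends on the predators, so the region where the second inequality in \eqref{pc} holds is unknown. For $c^{**}>c^*$ we therefore prove an averaged version of that inequality (Lemma \ref{lem-average}), with a weight that locates the front by itself. It expresses an alternative: either the prey loses ground against its free traveling wave, or predators multiply just behind the front. A Lyapunov functional combines these two effects. For $c^{**}<c^*$ we use the comparisons in pointwise form, together with the truncation argument of \cite{XRW}.

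Some ingredients have other antecedents. The weight $U'(\xi)^2e^{c^*\xi/d}$ is classical in the stability theory of fronts \cite{FM}. Our dissipation measures the shape defect of An et al.\ \cite{AHR}. Averaging the logarithm of a solution goes back to Donsker and Varadhan \cite{DV}, and power-type comparisons like Lemma \ref{lem-pw} were used for a nonlocal equation by Bouin et al.\ \cite{BHR}.

Section \ref{sec2} collects the known results that we need and states our theorems. Section \ref{sec3} proves the comparisons and treats fast predators. Section \ref{sec4} treats slow predators.

\section{Preliminaries and Main Results}\label{sec2}

We write $B_R(x)$ for the open ball with center $x$ and radius $R$, $B_R=B_R(0)$, and $\p_e=e\cdot\nabla$ for a unit vector $e$. The heat kernel is $\Gamma_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$.

\subsection{Well-Posedness}

Let $N\ge1$ and $d>0$, and put $f(u)=uF(u,0)$ and $r=F(0,0)$. We always assume:
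\begin{itemize}
\item[\textbf{(H1)}] $F,G\in C^2([0,\infty)^2)$. For $u>0$, $F(u,\cdot)$ is strictly decreasing, and $f(1)=0>f'(1)$. The function $G$ is nondecreasing in $u$ and nonincreasing in $v$, and $G(0,0)<0<G(1,0)$.
\end{itemize}
The prey is either monostable or bistable:
\begin{itemize}
\item[\textbf{(H2)}] $F(u,0)>0$ for $0\le u<1$.
\item[\textbf{(H2$'$)}] For some $\vartheta\in(0,1)$, $F(\cdot,0)<0$ on $[0,\vartheta)$ and $F(\cdot,0)>0$ on $(\vartheta,1)$. Moreover, $\int_0^1f\ge0$.
\end{itemize}
All initial data $u_0,v_0$ are nontrivial, nonnegative, bounded and uniformly continuous, and $u_0\le1$ is compactly supported. Standard parabolic theory gives a unique classical solution, with $0<u<1$ and $0<v\le\|v_0\|_\infty e^{G(1,0)t}$ for $t>0$. By comparison with the heat equation and interior estimates, $u$ and $\nabla u$ decay faster than any exponential as $|x|\to\infty$, locally uniformly in $t>0$. Where stated, we use the dissipativity assumption of \cite{DGM}:
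\begin{itemize}
\item[\textbf{(H3)}] For every $M_0$ there is $M$ such that $v_0\le M_0$ implies $v\le M$ for all $t\ge0$.
\end{itemize}
It holds, for instance, if $G(1,v)\le0$ for large $v$. The upper and lower spreading speeds of the prey are
\[
\oc=\inf\Big\{c>0:\lim_{t\to\infty}\sup_{|x|\ge ct}u(x,t)=0\Big\},\qquad
\uc=\sup\Big\{c>0:\liminf_{t\to\infty}\inf_{|x|\le ct}u(x,t)>0\Big\}.
\]

\subsection{Preliminaries}

A traveling wave of \eqref{scalar} with speed $c$ is a solution of
\begin{equation}\label{tw}
dU''+cU'+f(U)=0,\qquad U'<0,\qquad U(-\infty)=1,\quad U(+\infty)=0.
\end{equation}
Put $\lambda_\pm(c)=(c\pm\sqrt{c^2-4dr})/2d$.

\begin{lemma}[\cite{AW,FM,HR}]\label{lem-tw}
Under {\rm(H2)}, there is $c^*\ge c_0=2\sqrt{dr}$ such that \eqref{tw} is solvable exactly for $c\ge c^*$. At $+\infty$, the quotient $-U'/U$ tends to $\lambda_-(c)$ if $c>c^*$, and to $\lambda_+(c^*)$ if $c=c^*>c_0$. Under {\rm(H2$'$)}, \eqref{tw} is solvable for exactly one speed $c^*\ge0$, and $-U'/U\to\lambda_+(c^*)$ at $+\infty$. In all cases $-U'/(1-U)$ has a finite positive limit at $-\infty$.
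\end{lemma}

\begin{lemma}[\cite{AW}]\label{lem-aw}
Let $f\in C^1([0,1])$ satisfy $f(0)=f(1)=0$, $f'(0)>0$ and $f>0$ on $(0,1)$, and let $c^*$ be its minimal wave speed. Let $w$ solve \eqref{scalar} with continuous, nontrivial, compactly supported data $0\le w_0\le1$. Then, as $t\to\infty$, $w\to1$ uniformly on $|x|\le ct$ for $c<c^*$, and $w\to0$ uniformly on $|x|\ge ct$ for $c>c^*$. If $f(s)\le f'(0)s$, then $c^*=2\sqrt{df'(0)}$.
\end{lemma}

\begin{lemma}[\cite{Gartner}]\label{lem-g}
In Lemma \ref{lem-aw}, suppose also that $f$ is concave, $f'(0)=r$ and $f(s)\ge rs-Cs^{1+q}$ for some $C,q>0$. Put
\[
\varrho(t)=c_0t-\frac{(N+2)d}{c_0}\ln t .
\]
Then there is $C_0$ such that, for $t\ge C_0$, we have $w>\frac12$ on $|x|\le\varrho(t)-C_0$ and $w<\frac12$ on $|x|\ge\varrho(t)+C_0$.
\end{lemma}

We also need a standard subsolution. Let $\varphi_R$ be the principal Dirichlet eigenfunction of $-\Delta$ in $B_R$, with $\max\varphi_R=\varphi_R(0)=1$ and eigenvalue $\Lambda/R^2$. Given $D>0$ and a $C^2$ curve $X(t)$, put $y=x-X(t)$ and $b(x,t)=e^{-X'(t)\cdot y/2D}\varphi_R(y)$. Direct differentiation gives
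\begin{equation}\label{bump}
\p_tb-D\Delta b\le\Big(\frac{|X'|^2}{4D}+\frac{D\Lambda}{R^2}+\frac{R|X''|}{2D}\Big)b\qquad\text{for }|y|<R.
\end{equation}

\subsection{Main Results}

We begin with the general bounds, which show in particular that a pulled invasion is never slowed.

\begin{proposition}\label{prop}
Under {\rm(H1)}, {\rm(H2)} and {\rm(H3)}, every solution satisfies $c_0\le\uc\le\oc\le c^*$.
\end{proposition}

Every other invasion is slowed by faster predators, by an amount that is uniform in the initial data.

\begin{theorem}\label{thm-slow}
Assume {\rm(H1)}, and either {\rm(H2)} with $c^*>c_0$, or {\rm(H2$'$)}. Suppose that $c^{**}>c^*$. For every $M>0$ there is $\epsilon>0$ with the following property. If $(u,v)$ solves \eqref{sys} and $\limsup_{t\to\infty}\|v(\cdot,t)\|_\infty<M$, then for every $\eta>0$ there is $C$ such that
\begin{equation}\label{slow}
u(x,t)+v(x,t)\le\eta\qquad\text{for } t\ge C,\ |x|\ge(c^*-\epsilon)t+C.
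\end{equation}
The same conclusion, with the same $c^*$ and $\epsilon$, holds if $F$ is replaced in \eqref{sys} by $F+s(1-u)$ with $0\le s\le\epsilon$.
\end{theorem}

\begin{corollary}\label{cor-rev}
Let $F=(1-u)(u-\vartheta)-v$ and $G=\beta u-a-\kappa v$, where $\beta>a>0$ and $\kappa>0$. There is $\vartheta_0<\frac12$ such that, for $\vartheta\in(\vartheta_0,\frac12)$, every solution converges to $(0,0)$ uniformly in $\R^N$.
\end{corollary}

Without predators, large populations of this prey invade with speed $\sqrt{2d}(\frac12-\vartheta)>0$. Thus an arbitrarily small release of predators eradicates an arbitrarily large established population.

Next we consider slower predators.

\begin{theorem}\label{thm-esc}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(H3)} and $c^{**}<c^*$. Fix $R_0,M_0>0$ and let $v_0\le M_0$. There are $\iota_0,R_1>0$, independent of the initial data, such that $\uc=\oc=c^*$ in each of the following cases:
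\begin{itemize}
\item[{\rm(i)}] $u_0$ is supported in $B_{R_0}$ and $\int u_0\le\iota_0$;
\item[{\rm(ii)}] $v_0$ is supported in $B_{R_0}$ and $u_0\ge\frac14$ on $B_{R_1}$.
\end{itemize}
\end{theorem}

Part (i) rules out the threshold suggested in \cite{DGM}. The reason is that predators starve while a small prey population is growing, and they cannot catch up afterwards. The three results above combine into a criterion.

\begin{corollary}\label{cor-crit}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(H3)} and $c^{**}\ne c^*$. Then $\oc<c^*$ for every solution if and only if $c_0<c^*<c^{**}$.
\end{corollary}

The slowdown anticipated in \cite{DGM} does nevertheless occur, for populations of intermediate size. Let
\begin{equation}\label{family}
F(u,v)=g(u)-v,\qquad G(u,v)=\frac{\beta u}{\e+u}-a-\kappa v,
\end{equation}
where $a,\beta,\kappa,\e>0$, $g\in C^2$, $g>0$ on $[0,1)$ and $g(1)=0>g'(1)$.

\begin{theorem}\label{thm-trap}
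Suppose that $g\le g(0)=r$ near $0$, that $c_0<2\sqrt{\beta-a}<c^*$, and that $\beta-a>\kappa r$. Fix $R_0,M_0>0$ and nontrivial continuous functions $\phi,\psi\ge0$. There are $A,\e_0>0$ such that, for $0<\e<\e_0$, system \eqref{sys} with \eqref{family} satisfies {\rm(H1)}, {\rm(H2)}, {\rm(H3)} and $c_0<c^{**}<c^*$, and every solution with
\[
\e\phi\le u_0\le\e\mathbf 1_{B_{R_0}},\qquad\psi\le v_0\le M_0
\]
satisfies $u\le A\e$ for all $t\ge0$ and $\uc=\oc=c_0$.
\end{theorem}

An example is $g(u)=(1-u)(1+\alpha u^2)$ with $\alpha$ large, since $c_0=2\sqrt d$ while $(c^*)^2\ge2d\int_0^1f\to\infty$ as $\alpha\to\infty$. For one and the same system, the speed is then $c^*$ for very small populations, $c_0$ for intermediate ones, and $c^*$ again for large ones.

\begin{remark}
We do not treat the borderline case $c^{**}=c^*$. In Theorem \ref{thm-slow} we neither compute the reduced speed nor prove that $\uc=\oc$.
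\end{remark}

\section{Spreading Speeds for \eqref{sys} with $c^{**}>c^*$}\label{sec3}

We first compare the two species pointwise and then in an averaged sense. After that we prove the upper bound \eqref{slow} and the lower bound in Proposition \ref{prop}.

\subsection{Important Lemmas}

\subsubsection{A pointwise comparison}

The following quantitative form of the first inequality in \eqref{pc} needs no relation between $c^*$ and $c^{**}$.

\begin{lemma}\label{lem-pw}
Let $a,B,M>0$ and $r\in\R$. Suppose that $p\ge0$ is bounded on bounded time intervals, that $0\le v\le M$, and that
\begin{equation}\label{pwhyp}
\p_tp-d\Delta p\ge p\big(r-B\min\{1,p\}-Bv\big),\qquad\p_tv-\Delta v\le v\big(-a+B\min\{1,p\}\big)
\end{equation}
for $t>0$. There are $q\in(0,1)$ and $C,C_*>0$, depending only on $N,d,a,B,M,r$, such that
\begin{equation}\label{pw}
v(x,t)\le Me^{-at}+Cp(x,t)^q .
\end{equation}
Moreover, if $w\ge0$ is a bounded solution of
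\begin{equation}\label{kpp}
\p_tw-d\Delta w=w(r-C_*w^q),\qquad t>t_0\ge0,
\end{equation}
with $w(\cdot,t_0)\le p(\cdot,t_0)$, then $p\ge e^{-BM/a}w$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
Put $L=|r|+B+BM$ and $q=\frac12\min\{1,d,a/L\}$. The first inequality in \eqref{pwhyp} gives $\Gamma_{d\tau}*p(\cdot,t-\tau)\le e^{L\tau}p(\cdot,t)$ for $0<\tau<t$. By H\"older's inequality,
\[
\Gamma_\tau*p^q(\cdot,t-\tau)\le C_q\big(\Gamma_{d\tau}*p(\cdot,t-\tau)\big)^q,\qquad
C_q=\Big(\int\Gamma_\tau^{\frac1{1-q}}\,\Gamma_{d\tau}^{-\frac q{1-q}}\Big)^{1-q}.
\]
The constant $C_q$ is finite because $q<d$, and it is independent of $\tau$ by scaling. Since $\p_tv-\Delta v+av\le BMp^q$, Duhamel's formula yields
\[
v(x,t)\le Me^{-at}+BMC_q\,p(x,t)^q\int_0^te^{(qL-a)\tau}d\tau .
\]
This proves \eqref{pw}. Inserting \eqref{pw} into \eqref{pwhyp}, we see that $p\exp\big(\frac{BM}a(1-e^{-at})\big)$ is a supersolution of \eqref{kpp} with $C_*=B(1+C)$. The comparison principle finishes the proof.
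\end{proof}

Every bounded solution of \eqref{sys} satisfies \eqref{pwhyp} with $p=u$, $a=-G(0,0)$ and $B$ a Lipschitz constant of $F$ and $G$ on $[0,1]\times[0,M]$. This remains true when $F$ is replaced by $F+s(1-u)$ with $s\ge0$.

\subsubsection{A Lyapunov functional}

From here to the end of Section \ref{sec-upper} we work under the assumptions of Theorem \ref{thm-slow}, with $F$ replaced by $F+s(1-u)$ in \eqref{sys}. We fix a unit vector $e$ and a time $t_0>0$ after which $v\le M$, and we consider $t\ge t_0$. Unless stated otherwise, constants depend only on $N,d,F,G,M$. Put
\[
D_t=\p_t+c^*\p_e,\qquad\Phi=F(u,0)-F(u,v)\ge0,\qquad H=G(1,0)-G(u,v)\ge0,
\]
and let $\overline H$ be the maximum of $H$ over $[0,1]\times[0,M]$. Thus $\Phi$ is the predation pressure and $H$ is the shortfall in the growth rate of predators.

We first measure the predators at a distance $L$ behind a given point. Since $G(1,0)>(c^*)^2/4$, we can choose $\alpha\in(0,\frac12)$, $R>0$ and $\zeta_0\in C_c^\infty(B_R)$ with $\int\zeta_0^2=1$ such that
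\[
4\gamma:=G(1,0)-\frac{(c^*)^2}{4(1-2\alpha)}-\frac1\alpha\int|\nabla\zeta_0|^2>0 .
\]
Let $K=(\overline H/\alpha)^{1/2}$. For $L>0$, to be chosen later, put $\zeta(y)=\zeta_0(y+Le)$ and
\[
\ell_0(x,t)=\int\zeta(y)^2\ln v(x+y,t)\,dy,\qquad\ell(x,t)=\sup_{x'\in\R^N}\big\{\ell_0(x',t)-K|x-x'|\big\}.
\]

\begin{lemma}\label{lem-ell}
The function $\ell$ is locally Lipschitz, $\ell\le\ln M$, $|\nabla\ell|\le K$, and
\begin{equation}\label{ell}
D_t\ell(x,t)\ge4\gamma-\int\zeta(y)^2H(x+y,t)\,dy\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
The function $z=\ln v$ satisfies $D_tz=\Delta z+|\nabla z|^2+c^*\p_ez+G(1,0)-H$. We have
\[
\int\zeta^2\Delta z\ge-\alpha\int\zeta^2|\nabla z|^2-\frac1\alpha\int|\nabla\zeta|^2,\qquad
c^*\p_ez\ge-(1-2\alpha)|\nabla z|^2-\frac{(c^*)^2}{4(1-2\alpha)} .
\]
Together with Jensen's inequality, this gives
\begin{equation}\label{ell0}
D_t\ell_0\ge\alpha|\nabla\ell_0|^2+4\gamma-\int\zeta(y)^2H(x+y,t)\,dy .
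\end{equation}
Since $\ell_0\le\ln M$ is $C^1$, the supremum defining $\ell$ is attained at points $x'$ which stay bounded when $(x,t)$ stays in a compact set. Hence $\ell$ is locally Lipschitz, and the two bounds are clear.

Let $\ell$ be differentiable at $(x,t)$, and let $x'$ be a maximizer. The function $\ell_0(\cdot+x'-x,\cdot)-K|x'-x|$ touches $\ell$ from below at $(x,t)$. So $D_t\ell(x,t)=D_t\ell_0(x',t)$. If $x'=x$, then \eqref{ell} follows from \eqref{ell0}. If $x'\ne x$, maximality gives $|\nabla\ell_0(x',t)|=K$, and \eqref{ell0} gives $D_t\ell\ge\alpha K^2+4\gamma-\overline H=4\gamma$.
\end{proof}

Next we measure the prey against the wave $U$ with speed $c^*$. Define
\[
k(\xi)=\frac{f(U(\xi))}{|U'(\xi)|},\qquad m(\xi)=U'(\xi)^2e^{c^*\xi/d}.
\]
By \eqref{tw}, $dU''/U'=k-c^*$ and $dm'/m=2k-c^*$. By Lemma \ref{lem-tw}, $|U'|$ is comparable to $U(1-U)$, so $k$ is bounded. Moreover,
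\[
2k(\xi)-c^*\to\frac{2r}{\lambda_+(c^*)}-c^*=-\sqrt{(c^*)^2-4dr}<0\qquad\text{as }\xi\to+\infty .
\]
This is the place where we use that the wave is pushed or bistable. Hence there are $B_0,\omega_0>0$ and $\xi_0\in\R$ with $|m'/m|\le B_0$ on $\R$ and $m'/m\le-\omega_0$ on $[\xi_0,\infty)$.

Fix $\mu$ such that $\mu\ge B_0+1$, $d\mu\ge c^*$ and $d\mu\ge\sup k+2$. Put
\[
\Theta(\xi)=\int_\xi^\infty m(\tau)e^{-\mu\tau}d\tau,\qquad\omega=-\Theta'/\Theta .
\]
Since $1/\omega(\xi)=\int_0^\infty m(\xi+\tau)m(\xi)^{-1}e^{-\mu\tau}d\tau$, we have
\begin{equation}\label{omega}
1\le\omega\le\mu+B_0\ \text{ on }\R,\qquad\omega\ge\mu+\omega_0\ \text{ on }[\xi_0,\infty).
\end{equation}
For $\delta>0$ we now set
\[
\xi(x,t)=U^{-1}(u(x,t)),\qquad h=\xi-x\cdot e+c^*t,\qquad
P=\Theta(\xi)\,e^{\mu(x\cdot e-c^*t)-\delta\ell},\qquad E(t)=\int P\,dx .
\]
Note that $\nabla h=0$ when $u$ is a translate of the planar wave, and that
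\begin{equation}\label{omP}
\omega(\xi)P=m(\xi)e^{-\mu h-\delta\ell}.
\end{equation}
On compact time intervals $\xi$ is bounded from below. There we have $P(1+|\nabla h|^2)\le C(u^2+|\nabla u|^2)e^{C|x|}$, with $C$ depending on the solution and on the interval. Thus all integrals below converge, and $E$ is continuous.

\begin{lemma}\label{lem-lyap}
There are $b_1,C_1>0$, independent of $L$, $\delta$ and $s$, such that, in the sense of distributions,
\begin{equation}\label{Eprime}
E'\le-b_1\int P\big(|\nabla h|^2+\Phi\big)+\big(C_1\delta^2+C_1s-4\gamma\delta\big)E+\delta\sup_{y\in B_R(-Le)}\int P(x,t)H(x+y,t)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Dividing the equation for $u=U(\xi)$ by $U'(\xi)$ gives
\[
\p_t\xi=d\Delta\xi+(k-c^*)|\nabla\xi|^2-k+S,\qquad S:=\frac{u\Phi-su(1-u)}{|U'(\xi)|}.
\]
Since $\nabla\xi=e+\nabla h$, it follows that
\[
D_t\xi=D_th=d\Delta h+(2k-c^*)\p_eh+(k-c^*)|\nabla h|^2+S .
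\]
On the other hand, $D_tP=-\omega P\,D_th-\delta P\,D_t\ell$, and \eqref{omP} gives
\[
d\,\mathrm{div}(\omega P\nabla h)=\omega P\Big[d\Delta h+(2k-c^*)\big(\p_eh+|\nabla h|^2\big)-d\mu|\nabla h|^2-d\delta\nabla\ell\cdot\nabla h\Big].
\]
Adding these identities, we obtain almost everywhere
\begin{equation}\label{identity}
D_tP+d\,\mathrm{div}(\omega P\nabla h)=-\omega P\Big[(d\mu-k)|\nabla h|^2+d\delta\nabla\ell\cdot\nabla h+S\Big]-\delta P\,D_t\ell .
\end{equation}
The first two terms in the last bracket sum to at least $|\nabla h|^2-(d\delta K)^2/4$. Also $S\ge C^{-1}\Phi-Cs$, because $|U'|$ is comparable to $U(1-U)$. We insert these bounds, \eqref{omega} and \eqref{ell} into \eqref{identity}. Then we integrate against a spatial cutoff and let the cutoff tend to $1$. This gives \eqref{Eprime}.
\end{proof}

\subsubsection{An averaged comparison}

The next lemma replaces the second inequality in \eqref{pc}. It says that, on average, the shortfall $H$ behind the front is small unless the dissipation is large.

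\begin{lemma}\label{lem-average}
There are $L,\delta_0,M_1>0$ such that, for $0<\delta\le\delta_0$, $t\ge t_0$ and $y\in B_R(-Le)$,
\begin{equation}\label{average}
\int P(x,t)H(x+y,t)\,dx\le2\gamma E(t)+M_1\int P\big(|\nabla h|^2+\Phi\big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We omit $t$ from the notation and assume that $\delta K\le1$.

\smallskip\noindent\emph{Step 1. The leading edge carries little weight.}
Let $J\ge2$. Choose a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\xi_0]$, $\chi=1$ on $[\xi_0+J,\infty)$ and $|\chi'|\le2/J$. The identity $\int\p_e(\chi(\xi)P)\,dx=0$ reads
\[
\int\chi\,(\omega-\mu)P=\int P\big[\chi'(1+\p_eh)-\chi\omega\,\p_eh-\delta\chi\,\p_e\ell\big].
\]
By \eqref{omega}, it implies
\begin{equation}\label{tail}
\omega_0\int_{\{\xi\ge\xi_0+J\}}P\le\Big(\frac2J+\delta K\Big)E+C\int P|\nabla h| .
\end{equation}
We fix $J$ and $\delta_0\le1/K$ such that $\overline H(2/J+\delta_0K)\le\gamma\omega_0/2$.

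\smallskip\noindent\emph{Step 2. Choice of $L$.}
By (H1) and compactness, there are $\xi_1\in\R$ and $M_2>0$ such that
\begin{equation}\label{HPhi}
H\le\frac\gamma2+M_2\Phi\qquad\text{whenever }U(\xi_1)\le u\le1,\ 0\le v\le M .
\end{equation}
Indeed, $H\le\gamma/2$ near $(u,v)=(1,0)$, while $\Phi$ has a positive lower bound when $u\ge\frac12$ and $v$ stays away from $0$. We fix $L>0$ with $\xi_0+J-L+R+1\le\xi_1$.

\smallskip\noindent\emph{Step 3. Oscillations of $h$ cost dissipation.}
Let $\mathcal A$ be the set of points $x$ such that $|h(x+\tau y)-h(x)|\ge1$ for some $\tau\in[0,1]$. If $|h(x+\tau y)-h(x)|\le1$, then $|\xi(x+\tau y)-\xi(x)|\le|y|+1$. In that case \eqref{omega} and $|\nabla\ell|\le K$ give
\begin{equation}\label{ratio}
P(x)\le C\,P(x+\tau y).
\end{equation}
For $x\in\mathcal A$, let $\tau_x$ be the first $\tau$ at which the difference equals $1$. Then
\[
P(x)\le P(x)\,|y|\int_0^{\tau_x}|\nabla h|(x+\tau y)\,d\tau\le C\int_0^1(P|\nabla h|)(x+\tau y)\,d\tau .
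\]
Integrating in $x$, we obtain
\begin{equation}\label{osc}
\int_{\mathcal A}P\le C\int P|\nabla h| .
\end{equation}

\smallskip\noindent\emph{Step 4. Conclusion.}
If $x\notin\mathcal A$ and $\xi(x)<\xi_0+J$, then $\xi(x+y)\le\xi(x)+y\cdot e+1\le\xi_1$. By \eqref{HPhi} and \eqref{ratio},
\[
P(x)H(x+y)\le\frac\gamma2P(x)+C(P\Phi)(x+y).
\]
For all other $x$ we use $H\le\overline H$, together with \eqref{tail} and \eqref{osc}. Altogether,
\[
\int P(x)H(x+y)\,dx\le\gamma E+C\int P\big(|\nabla h|+\Phi\big).
\]
Finally, $C|\nabla h|\le\gamma+C^2|\nabla h|^2/4\gamma$, and \eqref{average} follows.
\end{proof}

\subsection{Upper Bounds of Spreading Speeds}\label{sec-upper}

\begin{proof}[Proof of Theorem \ref{thm-slow}]
Take $L,\delta_0,M_1$ from Lemma \ref{lem-average}. Fix $\delta\in(0,\delta_0]$ with $\delta M_1\le b_1$ and $C_1\delta\le\gamma/2$, and put
\[
\epsilon=\gamma\delta\min\Big\{\frac1\mu,\frac1{2C_1}\Big\}.
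\]
For $0\le s\le\epsilon$, \eqref{Eprime} and \eqref{average} give $E'\le-\gamma\delta E\le-\mu\epsilon E$. The value $E(t_0)$ is bounded uniformly in $e$, because $\ell(x,t_0)\ge\min_{|x'|\le L+R}\ln v(x',t_0)-K|x|$. Since $\ell\le\ln M$, we conclude that
\[
\int\Theta\big(U^{-1}(u(x,t))\big)\,e^{\mu(x\cdot e-(c^*-\epsilon)t)}dx\le C\qquad\text{for all }t\ge t_0,\ |e|=1,
\]
where $C$ now depends on the solution.

Parabolic estimates bound $\nabla u$ uniformly for $t\ge t_0$. So, if $u(x,t)\ge\eta$, then $u(\cdot,t)\ge\eta/2$ on a ball around $x$ whose radius is independent of $(x,t)$. The function $\Theta\circ U^{-1}$ is positive and increasing. Choosing $e$ with $x\cdot e=|x|$, we obtain $|x|\le(c^*-\epsilon)t+C_\eta$. This proves \eqref{slow} for $u$, and \eqref{pw} gives it for $v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-rev}]
Every solution satisfies $\limsup_{t\to\infty}\|v(\cdot,t)\|_\infty\le(\beta-a)/\kappa$. Apply Theorem \ref{thm-slow} to $F=(1-u)(u-\frac12)-v$, for which $c^*=0$, with $M=1+(\beta-a)/\kappa$ and $s=\frac12-\vartheta$. If $0<s\le\epsilon$, the region in \eqref{slow} is all of $\R^N$ for large $t$.
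\end{proof}

\subsection{Lower Estimates on the Spreading Speeds}

\begin{proof}[Proof of Proposition \ref{prop}]
The function $u$ is a subsolution of \eqref{scalar}, so $\oc\le c^*$ by Lemma \ref{lem-aw}. By Lemma \ref{lem-pw}, $u$ dominates a constant multiple of a nontrivial solution of the KPP equation \eqref{kpp}. That solution spreads with speed $c_0$, so $\uc\ge c_0$.
\end{proof}

The same comparison, started at a later time, shows that the prey is never driven out of a region it has reached. More precisely, under (H2) and (H3), for all $\eta,\rho>0$ there is $\eta'>0$, independent of $(x_0,t_0)$, such that
\begin{equation}\label{persist}
u(\cdot,t_0)\ge\eta\ \text{ on }B_1(x_0)\quad\Longrightarrow\quad u\ge\eta'\ \text{ on }B_\rho(x_0)\times[t_0+1,\infty).
\end{equation}

\section{Spreading Speeds for \eqref{sys} with $c^{**}<c^*$}\label{sec4}

Throughout this section (H2) holds. We first treat the populations that escape and then those that are trapped.

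\subsection{Escape of Small and Large Populations}

\begin{lemma}\label{lem-chain}
Assume {\rm(H3)}. Let $0<c'<c^*$ and $0<\eta<\frac12$. There are $T,R',\sigma'>0$ with the following property. Suppose that $t_0,\rho_0\ge0$ and that, for every unit vector $e$,
\[
u(\cdot,t_0)\ge\eta\ \text{ on }B_1(\rho_0e),\qquad v\le\sigma'\ \text{ on }\big\{t\ge t_0,\ |x-(\rho_0+c'(t-t_0))e|\le R'\big\}.
\]
Then $u(\cdot,t_0+jT)\ge\eta$ on $B_1((\rho_0+jc'T)e)$ for all $j\in\mathbb N$ and all $e$, and $\uc\ge c'$.
\end{lemma}

\begin{proof}
Let $w$ solve \eqref{scalar} with continuous nontrivial data $0\le w_0\le\eta\mathbf 1_{B_1}$. By Lemma \ref{lem-aw}, $w(\cdot,T)\ge\frac12$ on $B_{c'T+1}$ for some $T>0$. Consider $\p_tz-d\Delta z=zF(z,\sigma')$ in $B_\rho$, with zero boundary values and initial value $w_0$. As $\rho\to\infty$ and $\sigma'\to0$, $z$ converges to $w$ locally uniformly. Fix $\rho$ and $\sigma'$ such that $z(\cdot,T)\ge\eta$ on $B_{c'T+1}$, and put $R'=\rho+c'T$. Comparing $u$ with translates of $z$ proves the first assertion by induction on $j$.

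By \eqref{persist}, there are then $\eta',C>0$ such that $u(x,t)\ge\eta'$ for $|x|\ge C$ and $t\ge|x|/c'+C$. The ball $|x|\le C$ is covered by Proposition \ref{prop}. Hence $\uc\ge c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-esc}]By Proposition \ref{prop} it suffices to prove $\uc\ge c^*$. Let $v\le M$ as in (H3), and put $\nu=c^{**}/2$, so that $G\le\nu^2$.

We start with (ii). Comparison gives $v\le M_0e^{-\nu(x\cdot e-R_0-c^{**}t)}$ for every $e$. Fix $c'\in(c^{**},c^*)$. If $R_1$ is large, Lemma \ref{lem-chain} applies with $\eta=\frac14$, $t_0=0$ and $\rho_0=R_1-1$. Along the resulting chain, $x\cdot e-c^{**}t\to\infty$. Therefore the lemma can be applied again, from a sufficiently late point of the chain, with any speed in $(c',c^*)$. This proves (ii).

We turn to (i). Put $\iota=\int u_0$ and
\[
\gamma=\tfrac12\min\{-G(0,0),\,\nu(c^*-c^{**})\},\quad\varsigma=\frac\gamma{8\nu},\quad c=c^*+\varsigma,\quad\lambda=\lambda_-(c),\quad c_1=2d\lambda .
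\]
Then $r-d\lambda^2=\lambda(c-c_1)>0$. Choose $\lambda'>\lambda$ and $0<\varpi<r-d\lambda^2$ such that
\begin{equation}\label{choice}
\varpi/\lambda'>c-c_1-\varsigma .
\end{equation}
All constants below are independent of $\iota$ and of the unit vector $e$.

\smallskip\noindent\emph{Step 1. Predators are rare near the front.}
Let $U_c$ be a wave with speed $c$, translated so that $G(U_c(0),0)\le-\gamma$. By Lemma \ref{lem-tw}, $U_c(z)\ge C^{-1}e^{-\lambda'\max\{z,0\}}$. Comparison with the heat equation gives $u(x,1)\le C\iota e^{-\lambda'|x|}$. Hence, for small $\iota$ and a suitable $C_2$,
\[
u(x,t)\le U_c(z)\ \text{ for }t\ge1,\qquad z:=x\cdot e-ct+z_\iota,\qquad z_\iota:=\frac1{\lambda'}\ln\frac1\iota-C_2\ge0 .
\]
Put $\eta_1=\gamma/(\gamma+\nu^2)$ and $\overline v=M\eta_1^{-1}e^{-\gamma(t-1)}(\eta_1+e^{-\nu z})$. Since $\nu c-2\nu^2\ge2\gamma$,
\[
\p_t\overline v-\Delta\overline v-G(U_c(z),0)\overline v\ge M\eta_1^{-1}e^{-\gamma(t-1)}\Big[\gamma e^{-\nu z}-\eta_1\big(\gamma+G(U_c(z),0)\big)\Big].
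\]
The bracket is nonnegative for $z\ge0$ by the normalization of $U_c$, and for $z<0$ by the choice of $\eta_1$. Thus $v\le\overline v$ for $t\ge1$, and in particular
\begin{equation}\label{zone}
v\le Ce^{-\gamma t/2}\qquad\text{in }\mathcal Z:=\{t\ge1,\ z\ge-4\varsigma t\}.
\end{equation}

\smallskip\noindent\emph{Step 2. The prey grows along a ray inside $\mathcal Z$.}
Choose $\sigma\in(0,\frac12)$ and $R\ge2$ such that $F\ge\varpi+d\lambda^2+d\Lambda/R^2$ on $[0,\sigma]^2$. Choose $t_1\ge1$ with $3\varsigma t_1\ge R$ and $Ce^{-\gamma t_1/2}\le\sigma$, where $C$ is the constant in \eqref{zone}. Let $b$ be the function in \eqref{bump} with $D=d$ and $X(t)=c_1te$, so that $b\le e^{\lambda R}$. Since $F$ is bounded from below on $[0,1]\times[0,M]$, there is $C_3$ such that
\[
\underline u:=C_3^{-1}\iota e^{\varpi t}b\le u\qquad\text{on }B_R(c_1t_1e)\text{ at }t=t_1 .
\]
Define $t_*$ by $C_3^{-1}\iota e^{\varpi t_*+\lambda R}=\sigma$. As $\iota\to0$, we have $t_*\to\infty$ and $z_\iota/t_*\to\varpi/\lambda'$. By \eqref{choice}, for small $\iota$,
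\begin{equation}\label{ray}
z_\iota-(c-c_1)t\ge-\varsigma t\qquad\text{for }0\le t\le t_* .
\end{equation}
Hence the tube $\{t_1\le t\le t_*,\ |x-c_1te|\le R\}$ lies in $\mathcal Z$, and in it $v\le\sigma$ and $\underline u\le\sigma$. By \eqref{bump}, $\underline u$ is a subsolution there of the equation for $u$, with $v$ regarded as given. Therefore $u(\cdot,t_*)\ge\eta$ on $B_1(c_1t_*e)$, where $\eta\in(0,\frac12)$ is independent of $\iota$.

\smallskip\noindent\emph{Step 3. The prey stays inside $\mathcal Z$.}
Fix $c'\in(c^*-\varsigma,c^*)$. Consider any path along the direction $e$ that starts from $c_1t_*e$ at time $t_*$ and has speed at least $c'$. By \eqref{ray} and $c-c'<2\varsigma$, it satisfies $z\ge-2\varsigma t$. Let $R',\sigma'$ be the constants of Lemma \ref{lem-chain}. If $\iota$ is small, then $t_*$ is so large that the tube of radius $R'$ around such a path lies in $\mathcal Z$, and $v\le\sigma'$ in it by \eqref{zone}. This determines $\iota_0$, and Lemma \ref{lem-chain} applies with speed $c'$. For the same reason it applies with any speed in $(c',c^*)$ from a sufficiently late point of the chain. Thus $\uc\ge c^*$.
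\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-crit}]
If $c_0<c^*<c^{**}$, apply Theorem \ref{thm-slow}. Otherwise $c^*=c_0$ or $c^{**}<c^*$. Then Proposition \ref{prop} or Theorem \ref{thm-esc} provides a solution with $\oc=c^*$.
\end{proof}

\subsection{Trapping of Intermediate Populations}

\begin{proof}[Proof of Theorem \ref{thm-trap}]
Put $G_\infty=\beta-a$ and $M=\max\{M_0,G_\infty/\kappa\}$. Then $v\le M$, and $c^{**}\to2\sqrt{G_\infty}$ as $\e\to0$. So the structural assertions hold for small $\e$. It suffices to prove $u\le A\e$. Indeed, for small $\e$ this bound gives $\p_tu-d\Delta u\le ru$, hence $\oc\le c_0$, and Proposition \ref{prop} gives $\uc\ge c_0$.

The function $p=u/\e$ satisfies
\[
\p_tp-d\Delta p=p\big(g(\e p)-v\big),\qquad\p_tv-\Delta v=v\Big(\frac{\beta p}{1+p}-a-\kappa v\Big).
\]
Suppose that no $A$ and $\e_0$ exist. Then for every $n\ge2$ there are $\e_n<n^{-2}$, a corresponding solution $(p_n,v_n)$, and a point $(x_n,t_n)$ such that
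\[
p_n(x_n,t_n)=n,\qquad p_n\le n\ \text{ for }t\le t_n .
\]
For large $n$ and $t\le t_n$ we have $r-C/n\le g(\e_np_n)\le r$. In particular $n\le e^{rt_n}$, so $t_n\to\infty$. All constants below are independent of $n$.

\smallskip\noindent\emph{Step 1. Location of the prey.}
Since $\e_np_n\le\min\{1,p_n\}$, the pairs $(p_n,v_n)$ satisfy \eqref{pwhyp} with uniform constants. By Lemma \ref{lem-pw}, $p_n$ dominates a fixed multiple of a fixed nontrivial solution of \eqref{kpp}.

Next, let $\overline f$ be smooth and concave on $[0,2]$, with $\overline f(w)=rw$ on $[0,1]$ and $\overline f(2)=0$. For $t\le t_n$, the function $p_n/n\le1$ is a subsolution of $\p_tw-d\Delta w=\overline f(w)$. Hence it lies below a fixed solution $w_+$ with compactly supported data, and $w_+(x_n,t_n)\ge1$.

After normalizing their upper equilibria, we apply Lemma \ref{lem-g} to both equations. This gives $\eta,C_0>0$ such that, for large $n$,
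\begin{equation}\label{loc}
p_n\ge\eta\ \text{ for }t\ge C_0,\ |x|\le\varrho(t)-C_0,\qquad\text{and}\qquad|x_n|\le\varrho(t_n)+C_0 .
\end{equation}

\smallskip\noindent\emph{Step 2. Where predators are rare, the prey is abundant.}
Since $G_\infty>c_0^2/4$, there are $\sigma,\overline p>0$ with $\beta\overline p/(1+\overline p)-a>c_0^2/4+3\sigma$. We claim that there is $L$ such that, for $n\ge L$, $L\le t\le t_n$ and $|x|\le\varrho(t)-L$,
\begin{equation}\label{claim}
v_n(x,t)\le1/L\quad\Longrightarrow\quad p_n(x,t)\ge\overline p .
\end{equation}
Otherwise there are $n_j\ge j$ and points $(y_j,\tau_j)$ with $j\le\tau_j\le t_{n_j}$ and $|y_j|\le\varrho(\tau_j)-j$ at which $v_{n_j}\le1/j$ and $p_{n_j}<\overline p$. The functions $v_{n_j}(y_j+\cdot,\tau_j+\cdot)$ are uniformly bounded and solve linear equations with uniformly bounded coefficients. By parabolic estimates and the strong maximum principle, they tend to $0$ locally uniformly in $\R^N\times(-\infty,0]$.

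Fix $R$ and $T$ with $d\Lambda/R^2\le r/4$ and $\eta e^{rT/4}>\overline p$. For large $j$, on $B_R(y_j)\times[\tau_j-T,\tau_j]$ we have $g(\e_{n_j}p_{n_j})-v_{n_j}\ge r/2$, and $p_{n_j}\ge\eta$ by \eqref{loc}. Comparison with $\eta e^{r(t-\tau_j+T)/4}\varphi_R(x-y_j)$ gives $p_{n_j}(y_j,\tau_j)>\overline p$. This contradiction proves \eqref{claim}. Increasing $L$, we may assume that $\kappa/L\le\sigma$.

\smallskip\noindent\emph{Step 3. Predators follow at a bounded distance.}
Now choose $R$ with $\Lambda/R^2\le\sigma$. Then choose $\tau_0\ge L$ such that $\varrho(\tau_0)\ge L+R$, and such that $0\le\varrho'\le c_0$ and $R|\varrho''|\le2\sigma$ on $[\tau_0,\infty)$. For a vector $V$ with $|V|\le1$, let $b$ be the function in \eqref{bump} with $D=1$ and $X(t)=(\varrho(t)-\varrho(\tau_0))V$. For $t\ge\tau_0$ its support lies in $|x|\le\varrho(t)-L$, and
\[
\p_tb-\Delta b\le(c_0^2/4+2\sigma)b .
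\]
Since $\p_tv_n-\Delta v_n\ge-(a+\kappa M)v_n$ and $v_n(\cdot,0)\ge\psi$, there is $\eta_1>0$, independent of $n$ and $V$, such that $\eta_1b\le1/L$ for all $t\ge\tau_0$ and $\eta_1b<v_n$ at $t=\tau_0$. Suppose that $v_n$ and $\eta_1b$ first touch at some time $t\le t_n$. At the contact point $v_n\le1/L$, so \eqref{claim} shows that the per capita growth rate of $v_n$ exceeds $c_0^2/4+2\sigma$. This is impossible at a first contact. Evaluating at $x=X(t)$, we obtain for large $n$
\begin{equation}\label{follow}
v_n(x,t)\ge\eta_1\qquad\text{for }\tau_0\le t\le t_n,\ |x|\le\varrho(t)-\varrho(\tau_0).
\end{equation}

\smallskip\noindent\emph{Step 4. Passage to the limit.}
Along a subsequence, $p_n(x_n+\cdot,t_n+\cdot)/n\to p_\infty$ and $v_n(x_n+\cdot,t_n+\cdot)\to v_\infty$ locally uniformly in $\R^N\times(-\infty,0]$. The limits satisfy
\[
\p_tp_\infty-d\Delta p_\infty=(r-v_\infty)p_\infty,\qquad0\le p_\infty\le1=p_\infty(0,0).
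\]
By the strong maximum principle and forward uniqueness, $p_\infty>0$ everywhere. Hence $p_n(x_n+\cdot,t_n+\cdot)\to\infty$ locally uniformly, and
\[
\p_tv_\infty-\Delta v_\infty=v_\infty(G_\infty-\kappa v_\infty).
\]
By \eqref{loc} and \eqref{follow}, for every $\tau>0$ we have $v_\infty(\cdot,-\tau)\ge\eta_1$ on a unit ball whose center is within distance $c_0\tau+C$ of the origin. The last equation spreads with speed $2\sqrt{G_\infty}>c_0$. Applying Lemma \ref{lem-aw} from time $-\tau$ and letting $\tau\to\infty$, we get $v_\infty\ge G_\infty/\kappa$ everywhere. Therefore
\[
1=p_\infty(0,0)\le e^{-(G_\infty/\kappa-r)\tau}\qquad\text{for every }\tau>0 .
\]
This contradicts $G_\infty>\kappa r$ and completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AHR} J. An, C. Henderson, L. Ryzhik, Front location determines convergence rate to traveling waves, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 42 (2025), 895--932.
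\bibitem{AW} D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.
\bibitem{BHR} E. Bouin, C. Henderson, L. Ryzhik, The Bramson logarithmic delay in the cane toads equations, \emph{Quart. Appl. Math.} 75 (2017), 599--634.
\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, \emph{Proc. Natl. Acad. Sci. USA} 72 (1975), 780--783.
\bibitem{DGM} A. Ducrot, T. Giletti, H. Matano, Spreading speeds for multidimensional reaction-diffusion systems of the prey-predator type, \emph{Calc. Var. Partial Differential Equations} 58 (2019), 137; arXiv:1907.02592.
\bibitem{DJ} A. Ducrot, Z. Jin, Spreading speeds for time heterogeneous prey-predator systems with diffusion, \emph{Nonlinear Anal. Real World Appl.} 74 (2023), 103923.
\bibitem{FB} W. F. Fagan, J. G. Bishop, Trophic interactions during primary succession: herbivores slow a plant reinvasion at Mount St.\ Helens, \emph{Amer. Nat.} 155 (2000), 238--251.
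\bibitem{FLNV} W. F. Fagan, M. A. Lewis, M. G. Neubert, P. van den Driessche, Invasion theory and biological control, \emph{Ecol. Lett.} 5 (2002), 148--157.
\bibitem{FM} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Ration. Mech. Anal.} 65 (1977), 335--361.
\bibitem{Gardner} R. A. Gardner, Existence of travelling wave solutions of predator-prey systems via the connection index, \emph{SIAM J. Appl. Math.} 44 (1984), 56--79.
\bibitem{Gartner} J. G\"artner, Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities, \emph{Math. Nachr.} 105 (1982), 317--351.
\bibitem{HR} K. P. Hadeler, F. Rothe, Travelling fronts in nonlinear diffusion equations, \emph{J. Math. Biol.} 2 (1975), 251--263.
\bibitem{Jin} Z. Jin, Spreading speeds for prey-predator systems in a shifting environment: a short proof, arXiv:2606.14059 (2026).
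\bibitem{JLTB} D. M. Johnson, A. M. Liebhold, P. C. Tobin, O. N. Bj{\o}rnstad, Allee effects and pulsed invasion by the gypsy moth, \emph{Nature} 444 (2006), 361--363.
\bibitem{MCBS} S. Madec, J. Casas, G. Barles, C. Suppo, Bistability induced by generalist natural enemies can reverse pest invasions, \emph{J. Math. Biol.} 75 (2017), 543--575.
\bibitem{OL} M. R. Owen, M. A. Lewis, How predation can slow, stop or reverse a prey invasion, \emph{Bull. Math. Biol.} 63 (2001), 655--684.
\bibitem{WSW} J. Wang, J. Shi, J. Wei, Dynamics and pattern formation in a diffusive predator-prey system with strong Allee effect in prey, \emph{J. Differential Equations} 251 (2011), 1276--1304.
\bibitem{XRW} Y. Xu, S. Ruan, Z.-C. Wang, Asymptotic spreading speeds of a road-field reaction-diffusion predator-prey model, arXiv preprint, September 2026.
\end{thebibliography}

\end{document}
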